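\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theo]{Remarks}

\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf THE POISSON LIE TENSOR OF A SYMPLECTIC LIE GROUP\\ AND THE CHAIN RULE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An invertible solution $r$ of the Classical Yang-Baxter Equation gives a Lie group a left invariant affine structure. Diatta and Medina proved that the Poisson Lie tensor $\pi=r^+-r^-$ is then polynomial of degree at most $2$. We derive this theorem from the chain rule. In suitable affine coordinates, the Jacobian matrix $B$ of right translation is an affine function of the point, and $\pi=(1-B)\,r\,B^t$.

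We also include brief proofs of their theorems on lagrangian graphs, geodesic completeness and double Lie groups.
\end{abstract}

\section{Introduction-Summary}

Throughout, $G$ is a connected Lie group with unit $\epsilon$ and Lie algebra $\G$. It has been known since Chu \cite{Chu} that a left invariant symplectic form $\omega^+$ on $G$ comes with a left invariant affine structure, whose connection is determined by
\begin{equation}\label{conn}
\omega^+(\nabla_{x^+}y^+,z^+)=-\omega^+(y^+,[x^+,z^+]),\qquad x,y,z\in\G .
\end{equation}
The inverse $r$ of $\omega:=\omega^+_\epsilon$ solves the Classical Yang-Baxter Equation (CYBE), so $\pi:=r^+-r^-$ is a Poisson Lie tensor \cite{Dr}. Diatta and Medina \cite{DM} proved that $\pi$ is polynomial of degree at most $2$ for this affine structure. This is the theorem of \cite{DM} with a long proof, and it is our subject. Their argument integrates a family of coadjoint cocycles, then compares $\pi$ with $\omega^+-\omega^-$ through a dozen identities.

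The shortest earlier proof known to us is due to Boucetta and Medina \cite{BM}, and runs as follows. They express $\nabla$ by Lie derivatives, which identifies the parallel tensors. They deduce that local Hamiltonians of right invariant vector fields are affine coordinates. They use the bracket of two symplectic vector fields to show that the functions $\omega^+(x^-,y^-)$ are affine. Finally they write $r^+$ and the right invariant fields in terms of these functions.

The proof below needs no parallel tensors, no Hamiltonians and no brackets of functions or vector fields. We differentiate the group law once in each variable. Let $A$ and $B$ be the Jacobian matrices of left and right translation. The chain rule gives $A=B\,\Ad$, and (\ref{conn}) says that $A\,r\,\Ad^t=r$. The only computation is then
\[
r^+=A\,r\,A^t=(A\,r\,\Ad^t)\,B^t=r\,B^t .
\]

The paper contains:

\smallskip
\noindent -- this proof, which also yields a closed formula for $\pi$ (theorem \ref{main}) and describes its symplectic leaves (corollary \ref{leaves});

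\smallskip
\noindent -- brief proofs of the other three principal statements of \cite{DM} (theorems \ref{graph}, \ref{complete} and \ref{double}). These are streamlined forms of known arguments, and theorem \ref{main} does not depend on them.

\smallskip
Only the derivation of theorem \ref{main} is claimed as new. The separate bounds $\deg r^+\le1$ and $\deg r^-\le2$ belong to \cite{BM}, and the identity $r^+=rB^t$ can be read off afterwards from formulas (6) and (7) of that paper. The expression of $B$ is classical for left symmetric algebras (see \cite{He}, \cite{Fox}). So is the identification of $A$ with the coadjoint representation (see \cite{LM}, \cite{Me}).

\bigskip
\noindent{\bf Reminders and notations.}

An affine structure is a flat torsion free connection. On a simply connected manifold it has a \emph{developing map}: a local diffeomorphism into a vector space which turns the connection into the ordinary derivative. Such a map is unique up to an affine transformation.

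The signs $+$ and $-$ mark left and right invariant extensions of tensors at $\epsilon$. For a left invariant connection we put
\[
xy:=(\nabla_{x^+}y^+)_\epsilon,\qquad \lambda_x(y):=xy,\qquad \rho_y(x):=xy .
\]
The connection is torsion free when $xy-yx=[x,y]$, and flat when $\lambda$ is a representation of $\G$. If both hold, $\G$ is a left symmetric algebra (LSA).

In the symplectic case set $q(x):=\omega(x,\cdot)$ and $r:=q^{-1}$. Then (\ref{conn}) reads $q\lambda_x=\ad^*_x\,q$, so $\lambda$ is a representation. The relation $xy-yx=[x,y]$ restates $d\omega^+=0$.

A bivector $r$ is identified with the linear map $\alpha\mapsto r(\alpha,\cdot)$. Its image under a linear map $M$ is then $MrM^t$.

\section{The tensor $r^+-r^-$ is quadratic}

Let $(G,\omega^+)$ be a symplectic Lie group with universal cover $\tilde G$. Let $D:\tilde G\to\G$ be the developing map normalized by $D(\epsilon)=0$ and $T_\epsilon D=\mathrm{id}$. Composed with a local inverse of the covering, it gives an affine chart $\xi$, with values in $\G$, near any point of $G$.

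\begin{theo}\label{main}
In each of these charts,
\begin{equation}\label{formula}
\pi=-\rho_\xi\,r\,(1+\rho_\xi)^t .
\end{equation}
Hence $\pi$ is polynomial of degree at most $2$. More precisely, near every point of $G$ there are affine coordinates $x_1,\dots,x_{2n}$ with
\[
\{x_i,x_j\}_\pi=\sum_s b_{ij}^{s}\,x_s+\sum_{k,l}b_{ij}^{kl}\,x_kx_l ,
\]
where the coefficients are real constants.
\end{theo}

\subsection{Proof of theorem \ref{main}}

The covering preserves $\nabla$, $r^+$ and $r^-$, so we may take $G=\tilde G$. We regard all tangent vectors as elements of $\G$ by means of $TD$. Left translations preserve $\nabla$, so $\tau\mapsto D(\sigma\tau)$ is again a developing map. Thus
\begin{equation}\label{law}
D(\sigma\tau)=D(\sigma)+A_\sigma D(\tau)
\end{equation}
for a representation $A:G\to GL(\G)$.

Differentiating (\ref{law}) in $\tau$ at $\epsilon$ gives $y^+_\sigma=A_\sigma y$. Since $\nabla$ is the ordinary derivative, the differential of $A$ at $\epsilon$ is $\lambda$. Differentiating (\ref{law}) in $\sigma$ at $\epsilon$ therefore gives
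\[
x^-_\tau=x+\lambda_xD(\tau)=B_\tau x,\qquad\text{where } B_\tau:=1+\rho_{D(\tau)} .
\]
As $\sigma\tau=(\sigma\tau\sigma^{-1})\sigma$, the chain rule gives $A_\sigma=B_\sigma\Ad_\sigma$.

Formula (\ref{conn}) says that $\omega(\lambda_xy,z)+\omega(y,\ad_xz)=0$. As $G$ is connected, it follows that $\omega(A_\sigma y,\Ad_\sigma z)=\omega(y,z)$. This means $\Ad_\sigma^t\,q\,A_\sigma=q$, or, taking inverses, $A_\sigma\,r\,\Ad_\sigma^t=r$. Hence
\[
r^+_\sigma=A_\sigma\,r\,A_\sigma^t=(A_\sigma\,r\,\Ad_\sigma^t)B_\sigma^t=r\,B_\sigma^t,
\qquad
r^-_\sigma=B_\sigma\,r\,B_\sigma^t .
\]
The difference is (\ref{formula}). Since $\rho_\xi$ is linear in $\xi$, the components of $\xi$ in any basis are the required coordinates. \hfill$\square$

\subsection{Some consequences}

\begin{remarks}
1. The coordinate used in \cite{DM} is $Q:=q\circ D$. By (\ref{conn}) we have $\rho_\xi^t\,q(x)=\ad^*_xQ$. For $x,y\in\G$, seen as linear functions of $Q$, formula (\ref{formula}) thus becomes the bracket obtained there:
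\[
\{x,y\}_\pi=-\langle Q,[x,y]\rangle-r(\ad^*_xQ,\ad^*_yQ).
\]

2. Degree $2$ does occur. Take $[e_1,e_2]=e_2$ and $\omega(e_1,e_2)=1$. For $\xi=ue_1+ve_2$ one finds $\rho_\xi=-u\,\mathrm{id}$, so $\{u,v\}_\pi=u^2-u$.

3. Skew-symmetry and invertibility of $r$ are not essential. The same proof gives (\ref{formula}) for any left invariant affine structure and any $r\in\G\otimes\G$ such that $\lambda_x\,r+r\,\ad_x^t=0$ for all $x$.
\end{remarks}

\begin{coro}[\cite{DM}]\label{leaves}
If $G$ is simply connected, $Q$ maps each symplectic leaf of $\pi$, as a covering, onto a connected component of the intersection of $\im Q$ with a coadjoint orbit.
\end{coro}

\noindent{\bf Proof.} The maps $r$ and $B_\sigma$ are invertible, so by (\ref{formula}) the image of $\pi_\sigma$ is $\im\rho_\xi$. The map $q$ sends this space onto $\ad^*_{\G}Q(\sigma)$, the tangent space of the coadjoint orbit. By (\ref{law}), $D$ is the orbit map of an action, with discrete stabilizer. So $D$ and $Q$ are coverings of their open images, and the claim follows. \hfill$\square$

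\section{Lagrangian graphs and geodesic completeness}

Now $r:\G^*\to\G$ may be degenerate. Following Bordemann \cite{Bor} and \cite{DM}, put
\[
\alpha\beta:=\ad^*_{r\alpha}\beta,\qquad [\alpha,\beta]_r:=\alpha\beta-\beta\alpha .
\]
For skew-symmetric $r$, the CYBE is the vanishing of the cyclic sum $[r,r](\alpha,\beta,\gamma)$ of $\langle\gamma,[r\alpha,r\beta]\rangle$. The Lie algebra $\G^*\rtimes\G$ of $T^*G$ carries the scalar product $\langle(\alpha,x),(\beta,y)\rangle=\alpha(y)+\beta(x)$.

\begin{theo}[\cite{DM}]\label{graph}
Taking graphs is a bijection from the skew-symmetric solutions of the CYBE onto the connected Lie subgroups of $T^*G$ whose Lie algebra is a lagrangian graph over $\G^*$. Each such subgroup has a left invariant affine structure, with LSA product $\alpha\beta$.
\end{theo}

\noindent{\bf Proof.} The graph of $r$ is lagrangian exactly when $r$ is skew-symmetric. In that case
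\[
[(\alpha,r\alpha),(\beta,r\beta)]=([\alpha,\beta]_r,[r\alpha,r\beta]),
\]
and the scalar product of this vector with $(\gamma,r\gamma)$ is $[r,r](\alpha,\beta,\gamma)$. The graph is its own orthogonal, so it is a subalgebra if and only if $[r,r]=0$. When this holds, the graph is isomorphic to $(\G^*,[\,,]_r)$ and $r$ is a Lie algebra homomorphism. Hence $\alpha\mapsto\ad^*_{r\alpha}$ is a representation, and $\alpha\beta$ is an LSA product. \hfill$\square$

\medskip
From here on we use two published results, as \cite{DM} does.

\smallskip
\noindent(a) A left invariant affine structure on a connected Lie group is geodesically complete if and only if every right multiplication of its LSA has trace zero (\cite{He}, \cite{Se}; see also \cite{Fox}).

\smallskip
\noindent(b) A unimodular symplectic Lie algebra is solvable (\cite{Chu}, \cite{LM}).

\begin{theo}[\cite{DM}]\label{complete}
Let $r$ be a skew-symmetric solution of the CYBE, and $G^*$ a connected Lie group with Lie algebra $(\G^*,[\,,]_r)$. The affine structure of $G^*$ is complete if and only if the symplectic leaf of $r^+$ through $\epsilon$ is a unimodular group. In that case $G^*$ is solvable.
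\end{theo}

\noindent{\bf Proof.} The leaf is the connected subgroup with Lie algebra $\F:=\im r$. The kernel of $r$ is an abelian ideal, and it is the annihilator of $\F$. The map $\rho_\alpha=\lambda_\alpha-\ad_\alpha$ vanishes on $\ker r$, so its trace can be computed on $\G^*/\ker r$.

Viewing this quotient as $\F^*$, the map $\lambda_\alpha$ is the coadjoint action of $r\alpha$. Viewing it as $\F$ through $r$, the map $\ad_\alpha$ is the adjoint action of $r\alpha$. Hence
\begin{equation}\label{trace}
\tr\rho_\alpha=-2\tr(\ad_{r\alpha}|_{\F}),
\end{equation}
and (a) gives the equivalence.

By the CYBE, $(r\alpha,r\beta)\mapsto\langle\alpha,r\beta\rangle$ is a symplectic form on $\F$. If $\F$ is unimodular, it is solvable by (b). So is its extension $\G^*$ by the abelian ideal $\ker r$. \hfill$\square$

\section{The double carries affine and complex structures}

Let $r=q^{-1}$ be invertible again. On $\G\oplus\G^*$ consider the product
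\begin{equation}\label{prod}
(x,\alpha)(y,\beta):=(xy+\ad^*_\alpha y,\ \alpha\beta+\ad^*_x\beta).
\end{equation}
By inspection, its commutator is the bracket of the double Lie algebra $\mathcal D(\G)$ of $(G,\pi)$.

\begin{theo}[\cite{DM}]\label{double}
The product (\ref{prod}) defines a left invariant affine structure on every connected Lie group with Lie algebra $\mathcal D(\G)$. This structure is complete if and only if $G$ is unimodular, and then $G$ is solvable. Moreover $J(x,\alpha):=(-r\alpha,qx)$ is a left invariant complex structure.
\end{theo}

\noindent{\bf Proof.} We know that $\ad^*_x\,q=q\lambda_x$, so $q$ is an isomorphism of LSAs. Also $\ad^*_{qa}=\lambda_a$, because (\ref{conn}) gives
\[
\langle qb,\ad^*_{qa}y\rangle=-\omega([a,b],y)=\langle qb,ay\rangle .
\]
Writing $(x,a)$ for $(x,qa)$, the product becomes
\[
(x,a)(y,b)=\big((x+a)y,\ (x+a)b\big).
\]
The map $(x,a)\mapsto x+a$ preserves products, hence brackets. So left multiplication, which is $\lambda_{x+a}\oplus\lambda_{x+a}$, is a representation, and (\ref{prod}) is an LSA product.

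Right multiplication by $(y,b)$ has trace $\tr\rho_y+\tr\rho_b$. By (\ref{trace}) this equals $-2\tr\ad_{y+b}$, and (a) and (b) give the second assertion.

Finally, $J(x,a)=(-a,x)$ commutes with all left multiplications. It is therefore parallel for a torsion free connection, so its Nijenhuis tensor vanishes. \hfill$\square$

\end{document}
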